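# Cohomological Width of Cartesian Powers and the Cap Set Constant

Claude

*Autonomous unpublished manuscript*

**Abstract:** We bound Gromov's cohomological width of a Cartesian power from below, in every codimension, in terms of the cup product of the factor. For powers of projective spaces the bound has the correct exponential rate. For example, every continuous map $(\mathbb{CP}^2)^N\to\mathbb R^2$ has a fiber to which the cohomology restricts with rank at least $\Gamma^{N-o(N)}$, where $\Gamma=2.7551\ldots$ is the Ellenberg–Gijswijt constant for cap sets, and no larger constant is possible. The proof combines a Lusternik–Schnirelmann theorem for classes that vary from place to place with the local lemma for subspaces.

&nbsp;

Let $f:X\to\mathbb R^q$ be a continuous map from a compact polyhedron. Gromov [2009, 2010] measured a fiber $F$ of $f$ by the rank of the restriction map $H^*(X)\to H^*(F)$. The largest rank that is attained or exceeded on some fiber of every such map is the *cohomological width* $w_q(X)$. In this paper we study the growth of $w_q(M^N)$ as $N\to\infty$.

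For $q=1$, isoperimetric inequalities in the cohomology algebra give strong bounds; see Gromov [2010] for tori and Alagalingam [2017] for products of projective spaces. For $q\geq2$ the general tool has been Gromov's maximal fiber inequality. If $M$ is a closed oriented connected manifold with total Betti number $b$, it gives
$$w_q(M^N)\geq b^{\lfloor N/(q+1)\rfloor};$$
see Gromov [2010, Section 4.2] and Dickstein, Ganor, Polterovich and Zapolsky [2021]. Gromov [2010, Section 4.13] proposed a program for obtaining stronger inequalities. Alagalingam [2019] carried out part of it, finding the exact width in the lowest positive degree for tori and for certain products of odd spheres. As far as we know, the published bounds for the total width with $q\geq 2$ have remained exponentially far from the known constructions.

Our main result (Section 1) says that if the $(q+1)$-fold cup product of $M$ contains a diagonal of size $r$, then $w_q(M^N)$ is at least $r^{N-q}$ divided by a polynomial in $N$.

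In Section 2 we deduce the exact growth rate for projective spaces, in all dimensions and codimensions:
$$\lim_{N\to\infty}w_q\big((\mathbb{CP}^n)^N\big)^{1/N}=\min_{0<t\le1}\frac{1+t+\cdots+t^n}{t^{n/(q+1)}}.$$
For $n=q=2$ this is the constant $2.7551\ldots$ of Ellenberg and Gijswijt [2017], whereas the maximal fiber inequality gives $3^{1/3}=1.4422\ldots$. The diagonals needed here are the multicolored sum-free sets of Lovász and Sauermann [2019]. We also find the exact rate for maps from powers of a surface to the plane.

Section 3 explains why a constant from additive combinatorics appears. The width of a simply connected formal manifold is at most the slice rank of its cup product. Thus the growth rate for its powers lies between a graded form of asymptotic subrank and the asymptotic slice rank. We do not know whether these two bounds always agree.

The maximal fiber inequality rests on the fact that a product of $q+1$ classes is zero if each class vanishes on every fiber; see also Karasev [2012]. The difficulty in going further is that the kernels of the restriction maps may all be large and yet have zero intersection. In Section 4 we prove a version of this fact in which each region of the target has its own classes. As in Gromov's filling arguments, neighboring choices are compared one factor at a time. The local lemma of Ambainis, Kempe and Sattath [2012] then allows us to make all the choices at once.

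**Notation:** We fix an integer $q\ge1$ and a field $K$. The letters $X$ and $M$ denote nonempty compact polyhedra. Cohomology is sheaf cohomology, with coefficients in $K$ unless we say otherwise. For $F\subset X$ we write $\operatorname{rk}F$ for the rank of $H^*(X)\to H^*(F)$, so that
$$w_q(X)=\min_{f:X\to\mathbb R^q}\ \max_{y\in\mathbb R^q}\ \operatorname{rk}f^{-1}(y).$$

Let $\omega\in H^*(X)$ be nonzero and homogeneous. A *diagonal of size $r$* for $\omega$ is a family of classes $a_j(x)\in H^{d_j}(X)$, for $0\le j\le q$ and $1\le x\le r$, such that
$$a_0(x_0)\,a_1(x_1)\cdots a_q(x_q)=\begin{cases}\omega&\text{if }x_0=\cdots=x_q,\\0&\text{otherwise.}\end{cases}$$
The degrees $d_j$ may not depend on $x$.

If $U$ is a vector space and $S$ is a finite set, $U^{\otimes S}$ is the tensor product of copies of $U$ indexed by $S$.

For $\theta\in\mathbb R$, let $\mathcal C(\theta)$ be the family of disjoint open unit cubes in $\mathbb R^q$ with vertices in $\mathbb Z^q+(\theta,\dots,\theta)$. A real number is congruent modulo $1$ to at most one of $1/m,2/m,\dots,m/m$. Therefore:

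$(*)$ Every point of $\mathbb R^q$ is covered by all but at most $q$ of the families $\mathcal C(1/m),\dots,\mathcal C(m/m)$.

## 1. The Width of a Product

**Theorem 1.1.** *Let $\omega_1,\dots,\omega_N\in H^*(X)$ be homogeneous classes with nonzero product. If each $\omega_i$ has a diagonal of size $r\geq 1$, then*
$$w_q(X)>\frac{r^{N-q}}{4(q+1)(2N)^q}.$$

For Cartesian powers we may group the factors into blocks. We may also replace $\mathbb R^q$ by another target.

**Corollary 1.2.** *Suppose that some class in $H^*(M^s)$ has a diagonal of size $r\geq1$. Let $Y$ be a simplicial complex of dimension at most $q$ with $m$ simplices. For $N\geq s$, every continuous map $f:M^N\to Y$ has a fiber $F$ with*
$$\operatorname{rk}F>\frac{r^{N/s-q-1}}{4m(q+1)(2N)^q}.$$
*The same holds, with $m=1$, for maps to $\mathbb R^q$.*

*Proof.* Pull the class back to $M^N$ from $\lfloor N/s\rfloor$ disjoint blocks of $s$ factors. The product of these classes is nonzero by the Künneth formula, so Theorem 1.1 gives the statement for $\mathbb R^q$.

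Now let $g:Y\to\mathbb R^q$ be affine on simplices, with the images of the vertices in general position. It is injective on each simplex. Each fiber of $gf$ is therefore a disjoint union of at most $m$ fibers of $f$, and rank is subadditive on such unions. ∎

The topological part of the proof of Theorem 1.1 is the next proposition. Its data are:

- homogeneous classes $\omega_1,\dots,\omega_N\in H^*(X)$, and decompositions $\deg\omega_i=d_{i,0}+\cdots+d_{i,q}$;
- a finite set $\Sigma=\Sigma_1\sqcup\cdots\sqcup\Sigma_N$ and open sets $O_s\subset X$ for $s\in\Sigma$, such that for each $i$ the sets $O_s$ with $s\in\Sigma_i$ are pairwise disjoint;
- a finite-dimensional vector space $U$ and, for each $s\in\Sigma_i$, linear maps $\alpha_{s,j}:U\to H^{d_{i,j}}(X)$ and a $(q+1)$-linear form $T_s$ on $U$ such that
$$\alpha_{s,0}(u_0)\cdots\alpha_{s,q}(u_q)=T_s(u_0,\dots,u_q)\,\omega_i.\tag{1}$$

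For $S\subset\Sigma$, let $T_S=\bigotimes_{s\in S}T_s$, a $(q+1)$-linear form on $U^{\otimes S}$. If $S$ meets each $\Sigma_i$ at most once, let $\alpha_{S,j}:U^{\otimes S}\to H^*(X)$ be the cup product of the maps $\alpha_{s,j}$, taken in the order of the index $i$.

**Proposition 1.3.** *Let $f:X\to\mathbb R^q$ be continuous, and let $u\in U^{\otimes\Sigma}$. Suppose that for every nonempty fiber $F$ there is a set $S\subset\Sigma$ such that $F\subset O_s$ for all $s\in S$, and*
$$u\in\ker\Big(U^{\otimes S}\xrightarrow{\ \alpha_{S,j}\ }H^*(X)\longrightarrow H^*(F)\Big)\otimes U^{\otimes(\Sigma\setminus S)}\qquad(0\le j\le q).$$
*Then $T_\Sigma(u,\dots,u)\,\omega_1\cdots\omega_N=0$.*

We prove this in Section 4. To apply it we must find a vector $u$ satisfying a very large number of linear conditions. Each condition involves only a few tensor factors, which is the situation of the following lemma of Ambainis, Kempe and Sattath [2012]. We include the proof, since we need the result over an arbitrary field.

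**Lemma 1.4.** *Let $U\neq0$ be finite-dimensional, and let $(S_z)_{z\in Z}$ be a finite family of subsets of a finite set $\Sigma$. Suppose that each $S_z$ meets at most $\Delta$ members of the family, where $\Delta\geq1$. Let $W_z\subset U^{\otimes S_z}$ be subspaces of codimension at most $p\dim U^{\otimes S_z}$. If $4p\Delta\le1$, then*
$$\bigcap_{z\in Z}\ W_z\otimes U^{\otimes(\Sigma\setminus S_z)}\neq0.$$

*Proof.* For $P\subset Z$ let $W(P)$ be the intersection taken over $z\in P$. It suffices to show, by induction on $|P|$, that
$$\dim W(P\cup\{z\})\geq(1-2p)\dim W(P)\qquad\text{for }z\notin P.$$

Let $P'$ consist of the $z'\in P$ with $S_{z'}\cap S_z=\emptyset$. Then $W(P')$ has the form $U^{\otimes S_z}\otimes W'$, so $W(P')/W(P'\cup\{z\})$ has dimension at most $p\dim W(P')$. The quotient $W(P)/W(P\cup\{z\})$ embeds in this one.

Adding the elements of $P\setminus P'$ to $P'$ one at a time, we get from the inductive hypothesis
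$$\dim W(P)\geq(1-2p)^\Delta\dim W(P')\geq\tfrac12\dim W(P').$$
Thus $W(P\cup\{z\})$ has codimension at most $2p\dim W(P)$ in $W(P)$. ∎

The lemma gives no control over $u$ beyond $u\ne0$. We will therefore extend the field so that $T_\Sigma(u,\dots,u)$ is nonzero for *every* nonzero $u$. This uses the classical leading term argument for forms with indeterminate coefficients.

**Lemma 1.5.** *Let $L=K(t_{s,x})$, where the $t_{s,x}$ are indeterminates indexed by $s\in\Sigma$ and $1\le x\le r$. On $U=L^r$ consider the forms*
$$T_s(u_0,\dots,u_q)=\sum_{x=1}^r t_{s,x}\,u_{0,x}\cdots u_{q,x}.$$
*Then $T_\Sigma(u,\dots,u)\neq0$ for every nonzero $u\in U^{\otimes\Sigma}$.*

*Proof.* The coordinates $u_\xi$ of $u$ are indexed by the functions $\xi:\Sigma\to\{1,\dots,r\}$, and
$$T_\Sigma(u,\dots,u)=\sum_\xi t_\xi\,u_\xi^{q+1},\qquad t_\xi=\prod_{s\in\Sigma}t_{s,\xi(s)}.$$
Clear denominators and fix a monomial order. If $u_\xi\ne0$, the exponent vector of the leading monomial of $t_\xi u_\xi^{q+1}$ is congruent modulo $q+1$ to that of $t_\xi$. Since $q+1\ge2$, these residues are distinct for distinct $\xi$. The largest of the leading monomials therefore cannot cancel. ∎

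*Proof of Theorem 1.1.* Let $f:X\to\mathbb R^q$ have all its fibers of rank at most $w$. Set
$$p=\frac{(q+1)w}{r^{N-q}},\qquad\Delta=(2N)^q.$$
We suppose that $4p\Delta\le1$ and derive a contradiction.

The cohomology of a fiber is the direct limit of the cohomology of the preimages of neighborhoods of the point, and $H^*(X)$ is finite-dimensional. Hence every $y\in\mathbb R^q$ has an open neighborhood $B$ with $\operatorname{rk}f^{-1}(B)\le w$. For $z\in N^{-1}\mathbb Z^q$, let $B_z$ be the open cube with center $z$ and side $2/N$. These cubes cover $\mathbb R^q$. Since $f(X)$ is compact, after multiplying $f$ by a large constant we may assume that
$$\operatorname{rk}f^{-1}(B_z)\le w\qquad\text{for all }z.\tag{2}$$
Let $Z$ be the finite set of $z$ for which $B_z$ meets $f(X)$.

For $z\in Z$, let $S_z$ be the set of cubes in $\mathcal C(1/N)\cup\cdots\cup\mathcal C(N/N)$ that contain $z$. These sets have three properties.

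a) We have $|S_z|\geq N-q$, by $(*)$.

b) Every cube in $S_z$ contains $B_z$, because its vertices lie in $N^{-1}\mathbb Z^q$.

c) The set $S_z$ meets $S_{z'}$ for at most $\Delta$ points $z'$, because such a point satisfies $\|z-z'\|_\infty<1$.

Put $\Sigma=\bigcup_{z\in Z}S_z$, $\Sigma_i=\Sigma\cap\mathcal C(i/N)$ and $O_s=f^{-1}(s)$. For each $i$ the sets $O_s$ with $s\in\Sigma_i$ are disjoint.

Take $L$, $U$ and $T_s$ as in Lemma 1.5, and pass to cohomology with coefficients in $L$. Since $H^*(X;L)=H^*(X;K)\otimes_KL$, the inequality (2) still holds and the product of the $\omega_i$ is still nonzero. Let $a_{i,j}(x)$ be a diagonal for $\omega_i$, and let $e_1,\dots,e_r$ be the standard basis of $U$. For $s\in\Sigma_i$ define
$$\alpha_{s,0}(e_x)=t_{s,x}\,a_{i,0}(x),\qquad\alpha_{s,j}(e_x)=a_{i,j}(x)\quad(1\le j\le q).$$
These maps satisfy (1).

Let $W_z\subset U^{\otimes S_z}$ be the intersection of the kernels of the $q+1$ maps
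$$U^{\otimes S_z}\xrightarrow{\ \alpha_{S_z,j}\ }H^*(X;L)\longrightarrow H^*(f^{-1}(B_z);L).$$
By (2) and a), its codimension is at most $(q+1)w\le p\dim U^{\otimes S_z}$. By c) and Lemma 1.4, there is a nonzero $u\in U^{\otimes\Sigma}$ that lies in $W_z\otimes U^{\otimes(\Sigma\setminus S_z)}$ for every $z\in Z$.

Each nonempty fiber of $f$ lies in some $f^{-1}(B_z)$ with $z\in Z$. By b), it satisfies the hypothesis of Proposition 1.3 with $S=S_z$. Applying that proposition over $L$, we obtain
$$T_\Sigma(u,\dots,u)\,\omega_1\cdots\omega_N=0.$$
This contradicts Lemma 1.5. ∎

**Remark 1.6.** The exponent $N-q$ is the best possible. Let $M$ be the connected sum of $r$ copies of $(S^2)^{q+1}$. The standard generators of $H^2$ of the summands form a diagonal of size $r$, and $\dim H^*(M)\le2^{q+1}r$.

Arrange the summands in a chain. There is a function $M\to\mathbb R$ whose nonempty fibers are the punctured summands and the spheres in the necks joining them. Each has rank at most $2^{q+1}$. Applying this function to $q$ of the factors of $M^N$ gives
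$$w_q(M^N)\le2^{(q+1)N}r^{N-q}\qquad(N\geq q).$$

## 2. Projective spaces and surfaces

For $n\geq1$ set
$$\Gamma_{n,q}=\min_{0<t\le1}\ t^{-n/(q+1)}(1+t+\cdots+t^n).$$

**Theorem 2.1.** *Let $M$ be $\mathbb{CP}^n$ or $\mathbb{HP}^n$, with $K$ arbitrary, or $\mathbb{RP}^n$, with $K$ of characteristic $2$. For fixed $n$ and $q$,*
$$\Gamma_{n,q}^{\,N-O(N^{2/3})}\ \le\ w_q(M^N)\ \le\ \Gamma_{n,q}^{\,N}.$$
*The same estimates hold for maps to any fixed compact polyhedron of dimension $q$.*

The upper bound comes from the standard passage from covers to maps. If $X$ is covered by open sets $X_0,\dots,X_q$, a subordinate partition of unity is a map from $X$ to a $q$-simplex, and each of its fibers lies in some $X_j$. Hence
$$w_q(X)\le\max_j\operatorname{rk}X_j.\tag{3}$$

**Proposition 2.2.** *Let $M$ be connected and covered by $n+1$ open sets, each contractible in $M$. Let $\mathfrak m\subset H^*(M)$ be the ideal of classes of positive degree, and put $h(t)=\sum_k\dim(\mathfrak m^k/\mathfrak m^{k+1})\,t^k$. Then*
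$$w_q(M^N)\le\big(t^{-n/(q+1)}h(t)\big)^N\qquad\text{for }0<t\le1.$$

*Proof.* By the product inequality for Lusternik–Schnirelmann category (Cornea, Lupton, Oprea and Tanré [2003, Chapter 1]), $M^N$ is covered by $nN+1$ open sets that are contractible in $M^N$. Let $k=\lfloor nN/(q+1)\rfloor$. Divide the sets into $q+1$ groups of at most $k+1$ each, and let $X_0,\dots,X_q$ be the unions of the groups.

Any product of $k+1$ classes of positive degree vanishes on each $X_j$. By the Künneth formula, $\operatorname{rk}X_j$ is at most the sum of the coefficients of $h(t)^N$ in degrees $\le k$. For $0<t\le1$ this sum is at most $t^{-k}h(t)^N$. Now apply (3). ∎

For the lower bound we use the construction of Lovász and Sauermann [2019]. The case $q=2$ is due to Kleinberg, Sawin and Speyer [2018], together with Norin [2019] and Pebody [2018].

**Theorem 2.3** (Lovász–Sauermann). *Fix $n\geq1$ and $q\geq2$. For every large multiple $s$ of $q+1$ there are an integer $r\geq\Gamma_{n,q}^{\,s-O(\sqrt s)}$ and vectors $m_j(x)\in\{0,\dots,n\}^s$, for $0\le j\le q$ and $1\le x\le r$, such that*
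$$m_0(x_0)+\cdots+m_q(x_q)=(n,\dots,n)\quad\Longleftrightarrow\quad x_0=\cdots=x_q.$$

Their main theorem is phrased modulo $n+1$. We use the integer form in which the sets are constructed. The statement also holds for $q=1$, where $\Gamma_{n,1}=n+1$: take all pairs of vectors with sum $(n,\dots,n)$.

*Proof of Theorem 2.1.* The space $M$ is covered by $n+1$ affine charts, and $h(t)=1+t+\cdots+t^n$. Proposition 2.2 gives the upper bound. The map that achieves it takes values in a $q$-simplex, so it serves for every polyhedron of dimension $q$.

We have
$$H^*(M^s)=K[c_1,\dots,c_s]/(c_1^{n+1},\dots,c_s^{n+1}).$$
Take vectors as in Theorem 2.3, and let $a_j(x)$ be the monomial with exponent vector $m_j(x)$. The tuple of degrees of $a_0(x),\dots,a_q(x)$ takes at most $(ns+1)^{q+1}$ values. Keep only those $x$ for which it takes its most frequent value. There remain at least $\Gamma_{n,q}^{\,s-O(\sqrt s)}$ indices.

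Every product $a_0(x_0)\cdots a_q(x_q)$ now has the same degree as $\omega=(c_1\cdots c_s)^n$. It equals $\omega$ if the indices agree. Otherwise its exponent vector differs from $(n,\dots,n)$, so some exponent exceeds $n$ and the product is zero. Thus we have a diagonal for $\omega$.

Choose $s$ of order $N^{2/3}$. Corollary 1.2 gives a fiber whose rank is at least
$$N^{-O(1)}\,\Gamma_{n,q}^{\,(s-O(\sqrt s))(N/s-q-1)}=\Gamma_{n,q}^{\,N-O(N^{2/3})}.\qquad\blacksquare$$

For $q=2$ there is a more flexible source of diagonals. Let $B$ be a finite set. A subset $\Phi\subset B^3$ is *tight* if there are injections $\ell_0,\ell_1,\ell_2:B\to\mathbb Z$ such that $\ell_0(b_0)+\ell_1(b_1)+\ell_2(b_2)$ is constant on $\Phi$.

Strassen [1991] proved the following; see also Christandl, Vrana and Zuiddam [2023]. Suppose that $\Phi$ is tight and carries a probability distribution whose three marginals have entropy at least $\eta$. Then there are $e^{(\eta-o(1))s}$ triples $(b_0(x),b_1(x),b_2(x))$ in $(B^s)^3$ such that $(b_0(x_0),b_1(x_1),b_2(x_2))\in\Phi^s$ exactly when $x_0=x_1=x_2$.

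**Theorem 2.4.** *If $M$ is a closed orientable surface of genus $g\geq1$, then*
$$\lim_{N\to\infty}w_2(M^N)^{1/N}=\min_{0<t\le1}\ t^{-2/3}(1+2gt+t^2).$$

*Proof.* Proposition 2.2 applies with $n=2$ and $h(t)=1+2gt+t^2$, and gives the upper bound.

Let $B=\{1,a_1,b_1,\dots,a_g,b_g,\omega\}$ be the standard basis of $H^*(M)$. The set $\Phi$ of triples with product $\pm\omega$ consists of the permutations of $(1,1,\omega)$ and of the $(1,a_i,b_i)$. It is tight, with all three injections given by
$$1\mapsto0,\qquad a_i\mapsto g+1+i,\qquad b_i\mapsto g+1-i,\qquad\omega\mapsto2g+2.$$

Let $t$ attain the minimum. Then $t<1$, and the distribution $\pi(b)=t^{\deg b}/h(t)$ on $B$ has mean degree $2/3$. Its entropy is therefore $\eta=\log\big(t^{-2/3}h(t)\big)$.

Put $\theta=3\pi(\omega)$. The condition on the mean says that $H^1$ has mass $2(1-\theta)/3$, so $\theta\le1$. Spread mass $\theta$ uniformly over the permutations of $(1,1,\omega)$, and mass $1-\theta$ uniformly over the rest of $\Phi$. All three marginals are equal to $\pi$.

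Regard the triples supplied by Strassen's theorem as classes in $H^*(M^s)$. As before, keep those with the most frequent tuple of degrees, and change the signs of the $b_0(x)$ where necessary. The result is a diagonal of size $e^{(\eta-o(1))s}$. Apply Corollary 1.2 with $s$ fixed, and then let $s\to\infty$. ∎

## 3. Formal manifolds and slice rank

Let $X$ be a closed oriented connected manifold, and put $A=H^*(X)$. The *slice rank* $\operatorname{SR}_q(X)$ of the $(q+1)$-fold cup product is the least value of $\sum_j\operatorname{codim}V_j$ over all subspaces $V_0,\dots,V_q\subset A$ such that
$$\int_Xv_0\cdots v_q=0\qquad\text{for all }v_j\in V_j;\tag{4}$$
see Sawin and Tao [2016]. Let $Q_q(X)$ be the largest size of a diagonal for the top class. It is the subrank of the same multilinear form, computed with homogeneous classes of fixed degrees.

**Theorem 3.1.** *Let $M$ be a closed oriented connected manifold.*

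*a) Over any field, $\displaystyle\liminf_{N\to\infty}w_q(M^N)^{1/N}\geq\sup_s\,Q_q(M^s)^{1/s}$.*

*b) If $K=\mathbb Q$ and $M$ is simply connected and formal, then $w_q(M^N)\le\operatorname{SR}_q(M^N)$ for every $N$.*

Part b) applies, for example, to all simply connected compact Kähler manifolds. To prove it we show that slice rank is computed by ideals.

**Lemma 3.2.** *There is a graded ideal $I\subset A$ with $I^{q+1}=0$ and $\dim A/I\le\operatorname{SR}_q(X)$.*

*Proof.* Call a tuple of subspaces *optimal* if it satisfies (4) and has total codimension $\operatorname{SR}_q(X)$. Replacing each $V_j$ by the span of the highest degree components of its elements preserves both (4) and the dimensions. Thus there are optimal tuples of graded subspaces. Among them choose one with $\dim V_0$ maximal.

Fix a homogeneous $a\in A$ and an index $j\geq1$. For $k=0,j$ put
$$V_k^+=V_k+aV_k,\qquad V_k^-=\{v\in V_k\mid av\in V_k\}.$$
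These are graded, and $V_k^+/V_k\cong V_k/V_k^-$. Let $\delta_k$ be the dimension of this quotient.

Up to sign, $a$ can be moved from one factor of a product of homogeneous classes to another. Hence (4) remains true if $(V_0,V_j)$ is replaced by $(V_0^+,V_j^-)$ or by $(V_0^-,V_j^+)$. Optimality gives $\delta_0=\delta_j$. The first replacement is therefore optimal too, and the choice of $V_0$ forces $\delta_0=\delta_j=0$.

It follows that all the $V_j$ are ideals. Let $I$ be their intersection. The integral vanishes on the ideal $I^{q+1}$, so $I^{q+1}=0$ by Poincaré duality. ∎

*Proof of Theorem 3.1.* Part a) follows from Corollary 1.2.

For b) we use the following upper bound for rational sectional category; see Carrasquel-Vera [2015]. Let $\rho:Z\to Z'$ be a map of simply connected rational spaces of finite type. If $\rho$ has a surjective commutative model whose kernel has zero $(q+1)$st power, then $Z'$ is covered by $q+1$ open sets whose inclusions factor through $\rho$ up to homotopy.

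Let $X=M^N$, which is simply connected and formal, and take $I$ as in Lemma 3.2. By formality, the surjection $A\to A/I$ of algebras with zero differential is a model of a map $\rho:Z\to X_{\mathbb Q}$, and $\rho^*(I)=0$. Pulling the resulting cover of $X_{\mathbb Q}$ back to $X$, we obtain $q+1$ open sets that cover $X$ and on which $I$ vanishes. By (3), $w_q(X)\le\dim A/I$. ∎

## 4. Lusternik–Schnirelmann Theory with Varying Classes

It remains to prove Proposition 1.3. The idea is to assemble the classes attached to the different open sets into global classes with coefficients in complexes of sheaves, to which the usual argument applies.

We work in the bounded below derived category of sheaves of $K$-vector spaces on $X$; see Kashiwara and Schapira [1990, Chapter II]. The tensor product is exact. A morphism $K_X\to K_X[d]$ is a class in $H^d(X)$, and the tensor product of two such morphisms is their cup product, up to a sign depending only on the degrees. For an open or closed subset $O$, we write $\mathcal F_O$ for the restriction of $\mathcal F$ to $O$, extended by zero.

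**Classes that vanish on the fibers.** The first lemma is the argument behind the maximal fiber inequality, with arbitrary coefficients.

**Lemma 4.1.** *Let $f:X\to\mathbb R^q$ be continuous. If the morphisms $\gamma_j:K_X\to\mathcal G_j$, for $0\le j\le q$, restrict to zero on every fiber of $f$, then $\gamma_0\otimes\cdots\otimes\gamma_q=0$.*

*Proof.* Regard $\gamma_j$ as a class in the hypercohomology $\mathbb H^0(X,\mathcal G_j)$. Since $X$ is compact, every point of $\mathbb R^q$ has a neighborhood over which all the $\gamma_j$ vanish. After rescaling $f$, we may assume that they vanish over every open unit cube.

Let $X_j$ be the preimage of the union of the cubes in $\mathcal C\big((j+1)/(q+1)\big)$. These cubes are disjoint, so $\gamma_j$ vanishes on $X_j$. It therefore factors through the quotient $K_{X\setminus X_j}$ of $K_X$. By $(*)$ the sets $X_0,\dots,X_q$ cover $X$, so the tensor product of the sheaves $K_{X\setminus X_j}$ is zero. ∎

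**Gluing one family.** We return to the data of Proposition 1.3. Let $\mathcal E_i$ be the constant sheaf on $X$ with stalk $U^{\otimes\Sigma_i}$. For $s\in\Sigma_i$, the map $\alpha_{s,j}$, applied to the tensor factor indexed by $s$, defines a morphism
$$\alpha_{s,j}\otimes1:\ \mathcal E_i\longrightarrow K_X[d_{i,j}]\otimes U^{\otimes(\Sigma_i\setminus s)}.$$

**Lemma 4.2.** *For each $i$ there are complexes $\mathcal G_{i,0},\dots,\mathcal G_{i,q}$ and morphisms*
$$\iota_{i,j}:\mathcal E_i\to\mathcal G_{i,j},\qquad\mu_i:\mathcal G_{i,0}\otimes\cdots\otimes\mathcal G_{i,q}\to K_X[\deg\omega_i]$$
*with the following properties.*

*a) For $s\in\Sigma_i$, the restriction of $\iota_{i,j}$ to $O_s$ factors through the restriction of $\alpha_{s,j}\otimes1$.*

*b) We have $\mu_i\circ(\iota_{i,0}\otimes\cdots\otimes\iota_{i,q})=T_{\Sigma_i}\,\omega_i$.*

*Proof.* We omit $i$ from the notation, except in $\Sigma_i$. Put $D=\deg\omega$ and $O=\bigcup_{s\in\Sigma_i}O_s$. Choose an injective resolution $K_X\to\mathcal I$, and represent each $\alpha_{s,j}$ by a linear map from $U$ to the global cocycles of $\mathcal I$ of degree $d_j$. Since the $O_s$ are disjoint, these representatives give maps of complexes
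$$\beta_j:\ \mathcal E_O=\bigoplus_{s\in\Sigma_i}\mathcal E_{O_s}\ \longrightarrow\ \mathcal B_j:=\bigoplus_{s\in\Sigma_i}\big(\mathcal I[d_j]\otimes U^{\otimes(\Sigma_i\setminus s)}\big)_{O_s}.$$

Define $\mathcal G_j$ to be the pushout, in the category of complexes of sheaves, of
$$\mathcal E\longleftarrow\mathcal E_O\xrightarrow{\ \beta_j\ }\mathcal B_j,$$
and let $\iota_j:\mathcal E\to\mathcal G_j$ be the natural map. Over $O$, the map $\mathcal B_j\to\mathcal G_j$ is an isomorphism that identifies $\beta_j$ with $\iota_j$. This proves a). At a point outside $O$, the stalk of $\mathcal B_j$ is zero and $\iota_j$ is an isomorphism on stalks.

Now put $\mathcal E'=\mathcal E^{\otimes(q+1)}$, $\mathcal B'=\bigotimes_j\mathcal B_j$ and $\mathcal G'=\bigotimes_j\mathcal G_j$. Consider the sequence
$$0\longrightarrow\mathcal E'_O\longrightarrow\mathcal E'\oplus\mathcal B'\longrightarrow\mathcal G'\longrightarrow0,\tag{5}$$
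whose first map has as components the inclusion and $-\bigotimes_j\beta_j$. It is exact. Indeed, at a point of $O$ we have $\mathcal E'_O=\mathcal E'$ and $\mathcal B'\cong\mathcal G'$ on stalks. At any other point, $\mathcal E'_O$ and $\mathcal B'$ vanish and $\mathcal E'\cong\mathcal G'$.

Let $\phi=T_{\Sigma_i}\,\omega:\mathcal E'\to K_X[D]$. Using again that the $O_s$ are disjoint, we have an isomorphism in the derived category
$$\mathcal B'\cong\bigoplus_{s\in\Sigma_i}\Big(K_X[D]\otimes\big(U^{\otimes(\Sigma_i\setminus s)}\big)^{\otimes(q+1)}\Big)_{O_s}.$$
By (1), we may choose its sign so that $\bigotimes_j\beta_j$ becomes $(T_s\,\omega)\otimes1$ over $O_s$. Define $\psi:\mathcal B'\to K_X[D]$ on the summand indexed by $s$ by applying the form $T_{\Sigma_i\setminus s}$ and then the inclusion $K_{O_s}[D]\to K_X[D]$.

A morphism $\mathcal E'_O\to K_X[D]$ is determined by its restrictions to the sets $O_s$. On $O_s$, both $\phi$ and $\psi\circ\bigotimes_j\beta_j$ restrict to $T_{\Sigma_i}\,\omega$. Hence $(\phi,\psi)$ vanishes on the first term of (5). By the distinguished triangle associated to (5), it factors through a morphism $\mu:\mathcal G'\to K_X[D]$. This morphism satisfies b). ∎

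The sets from different families may overlap in any way. No further compatibility is needed, because the families will occupy different tensor factors.

*Proof of Proposition 1.3.* For $0\le j\le q$ put
$$\mathcal G_j=\bigotimes_{i=1}^N\mathcal G_{i,j},\qquad\iota_j=\bigotimes_{i=1}^N\iota_{i,j}.$$
The source of $\iota_j$ is the constant sheaf with stalk $U^{\otimes\Sigma}$. Evaluating on $u$ gives a morphism $\gamma_j=\iota_j(u):K_X\to\mathcal G_j$.

Let $F$ be a nonempty fiber, and let $S$ be as in the hypothesis. Since $F\subset O_s$ for every $s\in S$, the set $S$ meets each $\Sigma_i$ at most once. Apply Lemma 4.2 a) to those $i$ for which it does meet $\Sigma_i$. We see that the restriction of $\iota_j$ to $F$ factors through that of $\alpha_{S,j}\otimes1$. Thus $\gamma_j|_F$ is the image of the element
$$(\alpha_{S,j}\otimes1)(u)\big|_F\ \in\ H^*(F)\otimes U^{\otimes(\Sigma\setminus S)},$$
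which is zero by hypothesis. Lemma 4.1 now shows that $\gamma_0\otimes\cdots\otimes\gamma_q=0$.

On the other hand, reorder the tensor factors of $\bigotimes_j\mathcal G_j$ and compose with $\mu_1\otimes\cdots\otimes\mu_N$. By Lemma 4.2 b), this takes $\gamma_0\otimes\cdots\otimes\gamma_q$ to
$$\pm\,T_\Sigma(u,\dots,u)\,\omega_1\cdots\omega_N.$$
This class is therefore zero. ∎
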